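# Exact strong-disorder relationship between the boson peak and the first sharp diffraction peak in heterogeneous elasticity theory

Claude

*Autonomous unpublished manuscript*

**Running title: Boson peak without an effective medium**

**Abstract**

The connection between the boson peak (BP) and the first sharp diffraction peak (FSDP) of glasses has recently been inferred from mean-field fits of heterogeneous elasticity theory (HET). Here, the spectrum of three-dimensional HET with an atomic cutoff and a log-normal shear modulus is determined without a mean-field approximation, in the limit of a large disorder parameter $\sigma^2$. The BP is proved to be log-normal in shape. Its frequency and height scale as $e^{-3\kappa\sigma^2/4}$ and $e^{9\kappa\sigma^2/8}$, and both prefactors are obtained. The number $\kappa$ follows from the power spectrum of the disorder, so no coarse-graining wavenumber is fitted. If each pseudo-lattice cell of the FSDP is uniform and has internal shear modes, then $\kappa=1$ and the BP frequency is an explicit multiple of the FSDP wavenumber. The limiting exponent relating intensity to frequency is always $-3/2$. A further inequality bounds the smoothed excess over the Debye spectrum at every disorder strength.

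## Introduction

Glasses have more terahertz vibrations than the Debye model allows. The excess forms a maximum of $g(\omega)/\omega^2$, the boson peak (BP), where $g(\omega)$ is the vibrational density of states. A long-standing problem is to predict its frequency and intensity from the structure of the glass.

Heterogeneous elasticity theory (HET) attributes the BP to a shear modulus $G(\boldsymbol r)$ that varies in space [1,2]. The displacement obeys

$$\rho\,\partial_t^2\boldsymbol u=\nabla(K\nabla\cdot\boldsymbol u)+\nabla\cdot\big(2G(\boldsymbol r)\,\hat{\boldsymbol\varepsilon}\big),\tag{1}$$

where $\rho$ is the density, $K$ the bulk modulus and $\hat{\boldsymbol\varepsilon}$ the traceless part of the strain $\boldsymbol\varepsilon$. Strong disorder is usually treated by the coherent potential approximation (CPA), often with a log-normal modulus [2,3]. In the scalar CPA, Köhler et al. [2] found numerically that the BP height and position follow a power law with an exponent of magnitude 1.25. Gurarie and Altland [4] obtained low- and high-frequency expansions. For shear disorder, these place a broad maximum between the correlation and Debye frequencies without locating it. Recent applications of HET still rely on self-consistent approximations or estimated length scales [5,6].

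The first sharp diffraction peak (FSDP) provides a structural length, the pseudo-lattice size $2\pi/k_{\rm FSDP}$. Kyotani et al. [7] fitted the CPA to many glasses and found that its coarse-graining wavenumber $k_{\rm e}$ correlates with $k_{\rm FSDP}$. They proposed a two-step picture in which the FSDP sets the unit of heterogeneity and the disorder parameter $\sigma^2$ then sets the BP. The first step is a conjecture, and the second rests on numerical CPA solutions. To our knowledge, the position, height and shape of the BP have not been derived for the underlying random medium.

In this study, we first derive all three at strong disorder, for arbitrary spectral densities of $\ln G$. We then apply the result to two ways in which the FSDP can control the modulus. Finally, we prove a bound valid for every $\sigma$, which the CPA of Ref. [7] violates when $k_{\rm e}$ is far enough below the Debye wavenumber $k_{\rm D}$.

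The proofs build on three known ideas: the separation of soft-inclusion modes in high-contrast composites [8–10], trapping by weak bonds in random networks [11], and the minimum-variance description of Gaussian excursions [12].

## Methods

### Elastic model

Space is divided into cubic cells of edge $a$. Each consists of $n^3$ atomic cubes, with equal masses at the vertices. Displacements are interpolated trilinearly. Twice the elastic energy of Eq. (1) is then

$$A_G[u]=\sum_i\big(G_i\,s_i[u]+K\,d_i[u]\big),\qquad s_i=\int_{{\rm cell}\ i}2|\hat{\boldsymbol\varepsilon}|^2,\qquad d_i=\int_{{\rm cell}\ i}\big(\overline{\nabla\cdot u}\big)^2,\tag{2}$$

where the bar averages over each atomic cube. This is the symmetric-strain form of HET [2]. Ref. [7] writes the shear term with curls, and the two forms agree for uniform $G$.

The ratio $K/G_0>0$ is fixed, and the shear moduli are

$$G_i=G_0e^{\sigma\phi_i},\qquad \langle\phi_i\phi_j\rangle=\int p(\boldsymbol k)\,e^{i\boldsymbol k\cdot(\boldsymbol r_i-\boldsymbol r_j)}d^3k.\tag{3}$$

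Here $\phi$ is a centred Gaussian field, $\boldsymbol r_i$ are the cell centres and $p$ is any even probability density. Independent cells are a special case. The covariance tends to zero at large distance and is nonsingular on every finite set of cells. We write $v_0=\sqrt{G_0/\rho}$.

Let $N(\omega)$ be the number of modes per unit volume with frequency at most $\omega$ in the infinite medium. We define

$$g(\omega)=\frac{N(\omega e^{\Delta})-N(\omega e^{-\Delta})}{2\Delta\,\omega},\tag{4}$$

with vanishing resolution $\Delta=1/\sigma$. Any higher power of $1/\sigma$ gives the same results. The frequency $\omega_{\rm BP}$ is any point at which the supremum of $g/\omega^2$ is attained or approached. Sound velocities are those of the exact static effective moduli. As in Ref. [7], $k_{\rm BP}=\omega_{\rm BP}/v_{\rm T}$, where $v_{\rm T}$ is a transverse velocity, and the intensity $I_{\rm BP}$ is the peak height divided by the Debye level.

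### Cages and their modes

Two distinct cells *touch* if they share a point, and connectedness refers to this relation. For a finite set $F$ of cells, let $V_F$ be the space of finitely supported displacements with $d_i=0$ everywhere and $s_i=0$ outside $F$. We call $F$ a *cage* if $V_F\ne\{0\}$. Softening a cage therefore frees a localised mode. Cages exist for every $n$ (Supplementary Note 6). Define

$$\kappa(F)=\min_\mu\int p(\boldsymbol k)\Big|\sum_{i\in F}\mu_ie^{i\boldsymbol k\cdot\boldsymbol r_i}\Big|^2d^3k,\qquad \kappa=\max_{{\rm cages}\ F}\kappa(F),\tag{5}$$

where $\mu_i\ge0$ and $\sum\mu_i=1$. The integral is the variance of $\sum\mu_i\phi_i$. Up to translation, finitely many connected cages attain the maximum (Supplementary Note 2). We call them *optimal*.

For an optimal cage with minimising weights $\mu$, put

$$Y=\sum_i\mu_i\phi_i,\qquad \psi_i=\langle\phi_iY\rangle/\kappa,\qquad \xi_i=\phi_i-\psi_iY.\tag{6}$$

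The field $\xi$ is independent of $Y$. We call $\psi$ a *profile* and the finite set $F_\psi=\{i:\psi_i\ge1\}$ its *core*.

Give the core the moduli $G_0e^{\sigma\xi_i}$ where $\psi_i=1$, and zero where $\psi_i>1$. Let $\lambda_j$ be the squared frequencies of Eq. (2) restricted to $V_{F_\psi}$, in units of $v_0^2/a^2$. We set

$$Z=\Big\langle\sum_{\psi,j}\lambda_j^{-3/2}\Big\rangle,\qquad \ln\bar\lambda=\frac1Z\Big\langle\sum_{\psi,j}\lambda_j^{-3/2}\ln\lambda_j\Big\rangle,\tag{7}$$

counting profiles up to translation. Both quantities are finite-dimensional Gaussian integrals.

## Results

The main result is the following limit law, proved in Supplementary Notes 1–5. Put $\sigma_{\rm c}^2=\kappa\sigma^2$. As $\sigma\to\infty$ at fixed $n$, $K/G_0$ and $p$, uniformly over all $\omega>0$,

$$\boxed{\ \frac{g(\omega)}{\omega^2}=\sqrt{\frac2\pi}\,\frac{Z\,e^{9\sigma_{\rm c}^2/8}}{\sigma_{\rm c}v_0^3}\left[\exp\left(-\frac{2\ln^2(\omega/\omega_{\rm BP})}{\sigma_{\rm c}^2}\right)+O(\sigma^{-2})\right],\ }\tag{8}$$

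$$\boxed{\ \omega_{\rm BP}=\sqrt{\bar\lambda}\;\frac{v_0}{a}\,e^{-3\sigma_{\rm c}^2/4}\,\big[1+O(\sigma^{-2})\big].\ }\tag{9}$$

The factor $\bar\lambda$ stays between two positive constants, and $c\sigma^{-m}\le Z\le C$ for constants $c,C,m>0$.

The BP is thus a Gaussian in $\ln\omega$ with standard deviation $\sigma_{\rm c}/2$. Malinovsky et al. [13] proposed a log-normal shape on empirical grounds. Here it follows from Eqs. (2) and (3).

All sound velocities equal $v_0e^{o(\sigma^2)}$ (Supplementary Note 3). Hence

$$k_{\rm BP}a=e^{-3\sigma_{\rm c}^2/4+o(\sigma^2)},\qquad I_{\rm BP}=e^{9\sigma_{\rm c}^2/8+o(\sigma^2)}=(k_{\rm BP}a)^{-3/2+o(1)}.\tag{10}$$

The exponent $-3/2$ does not depend on the correlations, the bulk modulus or the number of atoms per cell.

Next, we apply this law to the picture of Ref. [7], in which the modulus is uniform within each pseudo-lattice cell and $a=2\pi/k_{\rm FSDP}$. For $n\ge3$, a single cell is a cage, whereas every larger set has $\kappa(F)<1$. Thus $\kappa=1$, the core is one cell, and $\xi$ vanishes there. The $\lambda_j$ are then fixed numbers, belonging to the volume-preserving modes of a clamped cell. Equations (9) and (10) become

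$$\omega_{\rm BP}=\frac{\sqrt{\bar\lambda}}{2\pi}\,v_0\,k_{\rm FSDP}\,e^{-3\sigma^2/4}\big[1+O(\sigma^{-2})\big],\qquad I_{\rm BP}=\left(\frac{k_{\rm FSDP}}{k_{\rm BP}}\right)^{3/2+o(1)}.\tag{11}$$

The two steps appear as separate factors, and the coefficient depends only on $n$. Correlations between cells do not affect the leading position, height or shape. The factor $e^{9\sigma^2/8}=\langle(G_i/G_0)^{-3/2}\rangle$ also occurs as the high-frequency continuum plateau in Ref. [4], where that plateau is credited to Chalker.

For $n=3$, the cell modes can be found in closed form (Table 1). They give, asymptotically,

$$\omega_{\rm BP}\simeq0.813\,v_0k_{\rm FSDP}\,e^{-3\sigma^2/4},\qquad \frac{g(\omega_{\rm BP})}{\omega_{\rm BP}^2}\simeq0.030\,\frac{e^{9\sigma^2/8}}{\sigma v_0^3}.\tag{12}$$

**Table 1 | Modes that form the BP for $n=3$.** They give $Z\approx0.0374$ and $\bar\lambda\approx26.1$ (Supplementary Note 6).

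| Motion of the eight inner atoms | Multiplicity | $\lambda_j$ |
|---|---|---|
| Rigid rotation | 3 | 215/8 |
| Twist | 2 | 201/8 |

The FSDP can also enter without a uniform pseudo-lattice cell. Take $n=1$, so that $a$ is the atomic spacing, and let $p$ be the normalised isotropic profile of the FSDP. This describes a log-modulus that responds linearly to Gaussian density waves in the FSDP. Equation (5) then gives the BP exponents in terms of the diffraction profile.

Let $R>0$ be the smallest radius of a ball containing all cell centres of some cage, and let $M_l=\int|\boldsymbol k|^lp\,d^3k$. If $M_4$ is finite, Supplementary Note 6 shows that

$$0\le\kappa-\Big(1-\tfrac13M_2R^2\Big)\le\tfrac{2}{15}M_4\big(R+\sqrt3a\big)^4.\tag{13}$$

For a narrow FSDP with $k_{\rm FSDP}a\ll1$, the exponent in Eq. (9) is therefore approximately $-\frac34\sigma^2(1-k_{\rm FSDP}^2R^2/3)$. The BP again moves up with the FSDP, but not in proportion to it. Hence a modulus correlated on the FSDP scale does not by itself produce the proportionality in Eq. (11).

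Finally, we give a result for every $\sigma$ and every $p$. Consider the continuum with the cell moduli of Eq. (3) and with displacements restricted to wavenumbers below $k_{\rm D}$. Either the strain form or the curl form may be used. Let $N_{\rm D}$ be the Debye mode count formed with its sound velocities. For all $z>0$ (Supplementary Note 1),

$$\int\frac{dN(\omega)}{(\omega^2+z)^2}\le e^{9\sigma^2/4}\int\frac{dN_{\rm D}(\omega)}{(\omega^2+z)^2}.\tag{14}$$

Within this model, a measured spectrum thus gives a lower bound on $\sigma^2$ without a fit. For example, the value $\sigma^2=0.11$ assigned to PMMA in Ref. [7] permits a smoothed excess of at most about 28%, whatever the cell size.

The CPA of Ref. [7] does not always obey this bound. For a causal solution, its density of states, normalised to unity, satisfies

$$\int\frac{g_{\rm CPA}\,d\omega}{\omega^2+z}=\frac1{k_{\rm D}^3}\int_0^{k_{\rm D}}\left[\frac1{z+k^2v_{\rm L}^2}+\frac2{z+k^2v_{\rm T}^2}\right]k^2dk.$$

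The effective velocities are taken at frequency $i\sqrt z$ and depend on $k_{\rm e}$ but not on $k_{\rm D}$. Applying $-\partial_z$ gives $-k_{\rm D}^{-2}\partial_z(v_{\rm L}^{-2}+2v_{\rm T}^{-2})+O(k_{\rm D}^{-3})$, whereas the Debye value is of order $k_{\rm D}^{-3}$. Wherever the effective modulus has a nonzero derivative, the ratio grows linearly with $k_{\rm D}/k_{\rm e}$ and eventually violates Eq. (14). This unbounded growth is an artefact of the approximation. It matters because the BP intensity is one of the two inputs used to extract $k_{\rm e}$ and $\sigma$.

## Discussion

We have replaced the numerical CPA relation between cell size, disorder and the BP by a limit law for the random medium itself. The peak arises from a competition. A cage soft enough to vibrate at $\omega$ is rare, with a probability that is Gaussian in $\ln\omega$ to leading exponential order. The Debye count with which it is compared falls as $\omega^3$. Their ratio produces the coefficients $3/4$ and $9/8$. Most of the proof consists in showing that sound waves and large soft clusters are negligible at the peak.

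Equations (8)–(12) are asymptotic, and their error constants have not been evaluated. The values fitted in Ref. [7] satisfy $\sigma^2\le2.36$, and we do not claim numerical accuracy in that range. Equation (14) has no such restriction. The atomic frame is regular, and the coupling between the FSDP and the modulus is an input. Which coupling a real glass follows remains open, but the two considered here now have distinct, derived consequences.

## Data availability

No experiments or simulations were performed.

# Supplementary Information

We use units $a=\rho=G_0=1$ and write $\|u\|$ for the mass-weighted norm. Positive constants $c,C$ may change from line to line but never depend on $\sigma$, $\omega$ or the system size.

Modes are counted in a periodic box of $L^3$ cells, and $N_G$ is the mean count per cell as $L\to\infty$. We set $G_i=1$ in the outermost layer, so that soft clusters do not cross the boundary. This changes the count by only $O(L^2)$.

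Put $e_i=s_i+d_i$. This form vanishes exactly when cell $i$ is unstrained. Indeed, if a trilinear field has $\hat{\boldsymbol\varepsilon}=0$, then $\partial_xu_x=\partial_yu_y=\partial_zu_z$ is independent of all three coordinates, and $d_i=0$ makes it zero.

We repeatedly use *kernel comparison*. If $q_1,q_2$ are non-negative quadratic forms in finitely many variables and $q_2=0$ implies $q_1=0$, then $q_1\le Cq_2$.

## Supplementary Note 1. A spectral bound at any disorder

**Lemma 1.** Let $A_G=\sum_iG_iS_i+B$ with fixed matrices $S_i,B\ge0$. Suppose that the positive random moduli satisfy $\langle G_i^{-2}\rangle\le G_*^{-2}$, with arbitrary dependence between them. Let $A_*$ be the matrix with all $G_i=G_*$. Then, for $z>0$,

$$\big\langle{\rm Tr}(A_G+z)^{-2}\big\rangle\le{\rm Tr}(A_*+z)^{-2}.\tag{S1}$$

This is an instance of Epstein-type trace concavity [14]. We give a direct proof.

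*Proof.* Stack the blocks $(G_*S_i)^{1/2}$ and $(B+z)^{1/2}$ into a matrix $X$. Let $W$ multiply these blocks by $G_i/G_*$ and 1, respectively. Then $A_G+z=X^TWX$ and $A_*+z=X^TX$. Put $P=X(X^TX)^{-1}$, so that $P^TX=1$.

The matrix $W^{1/2}X(X^TWX)^{-1}X^TW^{1/2}$ is an orthogonal projection. Hence $(X^TWX)^{-1}\le P^TW^{-1}P$. Monotonicity of eigenvalues and the Cauchy–Schwarz inequality for traces give

$${\rm Tr}(A_G+z)^{-2}\le{\rm Tr}(W^{-1}PP^T)^2\le{\rm Tr}\,W^{-2}(PP^T)^2.$$

Now average, using $\langle W^{-2}\rangle\le1$ and $P^TP=(A_*+z)^{-1}$. ∎

To obtain Eq. (14), take $G_*=e^{-\sigma^2}$. An affine trial displacement bounds the effective elastic tensor above by the one with moduli $K$ and $\langle G_i\rangle=e^{\sigma^2/2}$. Each squared velocity of $A_*$ is thus at least $\vartheta=e^{-3\sigma^2/2}$ times the corresponding true one. For each branch and direction,

$$\int_0^{k_{\rm D}}\frac{k^2dk}{(\vartheta v^2k^2+z)^2}\le\vartheta^{-3/2}\int_0^{k_{\rm D}}\frac{k^2dk}{(v^2k^2+z)^2},$$

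which proves Eq. (14).

For the atomic model, kernel comparison and the periodic Korn inequality give $\sum e_i\ge c\int|\boldsymbol\varepsilon|^2\ge\frac c2\int|\nabla u|^2$. So $A_*$ dominates $c\min(G_*,1)$ times the lattice Laplacian. We insert $\mathbf 1_{\lambda\le\omega^2}\le4\omega^4(\lambda+\omega^2)^{-2}$ into Eq. (S1) and integrate over wavevectors. This gives

$$N_G(\omega)\le C\min(G_*,1)^{-3/2}\,\omega^3.\tag{S2}$$

## Supplementary Note 2. Separation of cage modes

Let $\partial F$ denote the cells outside $F$ that touch it. Elements of $V_F$ vanish outside the bounding box of $F$, and $\sum_{i\in F}s_i$ is positive definite on $V_F$.

**Lemma 2.** For every finite $F$, the following hold.

(i) There is a linear map $u\mapsto v_F\in V_F$, depending only on the strain in $F$, such that

$$\sum_{i\in F}s_i[u-v_F]\le C_F\Big(\sum_{i\in F}d_i[u]+\sum_{j\in\partial F}e_j[u]\Big).\tag{S3}$$

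(ii) If $F$ is a cage, it contains a connected cage.

(iii) If $F$ is a cage with moduli $G_i\ge0$, the lowest squared frequency in $V_F$ lies between $c_F\gamma$ and $C_F\gamma$, where

$$\gamma=\min_{{\rm cages}\ F'\subset F}\ \max_{i\in F'}G_i.$$

*Proof.* (i) Suppose first that the right side of Eq. (S3) vanishes. Let $T$ equal $\boldsymbol\varepsilon(u)$ in $F$ and zero elsewhere. Near every point, $T$ coincides with $\boldsymbol\varepsilon(u)$ or with zero, so it satisfies Saint-Venant's compatibility equations as a distribution.

A square-integrable symmetric field satisfying these equations in a ball is the strain of an $H^1$ displacement [15]. Apply this in a large ball, and subtract a rigid motion so that the displacement $v$ vanishes outside the bounding box of $F$. In each cell, $v$ differs from $u$ or from zero by a rigid motion. It is therefore piecewise trilinear and, being in $H^1$, continuous. Thus $v\in V_F$ and $\sum_Fs_i[u-v]=0$.

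For general $u$, let $v_F$ minimise the left side of Eq. (S3). Kernel comparison gives the inequality.

(ii) Take $0\ne u\in V_F$ and apply the same construction to a component of $F$ in which $u$ is strained.

(iii) The upper bound follows from a trial vector in $V_{F'}$. For the lower bound, the set $\{i\in F:G_i<\gamma\}$ is not a cage. The sum of $s_i$ over the remaining cells is therefore positive definite on $V_F$, and there are finitely many such sums. ∎

The variance $\kappa(F)$ is positive and cannot increase when $F$ grows. Uniform weights and the decay of the covariance show that $\kappa(F)\to0$ uniformly as $|F|\to\infty$. By (ii), the maximum in Eq. (5) is thus attained, by finitely many connected cages up to translation. All other connected cages have $\kappa(F)\le\kappa'$ for some $\kappa'<\kappa$.

**Lemma 3.** Consider disjoint, mutually non-touching sets $F$ of uniformly bounded diameter. Suppose that numbers $0<t_F\le K$ satisfy

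$$G_i\le\delta^2t_F\ \text{ on }F,\qquad G_j\ge t_F\ \text{ on }\partial F.$$

Let $G'$ equal $t_F$ on each $F$ and $G$ elsewhere. Let $N_V$ count the modes of $A_G$ restricted to $V=\bigoplus V_F$. There is $\delta_0>0$, depending on the diameter bound, such that for $\delta\le\delta_0$,

$$N_V(\omega)\le N_G(\omega)\le N_V\big((1+2\delta)\omega\big)+N_{G'}\big(C\delta^{-1/2}\omega\big).\tag{S4}$$

*Proof.* The lower bound is the min–max principle. For the upper bound, write $u=v+w$ with $v=\sum v_F$. Let $H$ be $A_G$ with the shear terms of all the sets $F$ removed, so that $H[u]=H[w]$. Each cell touches at most 26 sets, so Eq. (S3) gives

$$\sum_Ft_F\sum_{i\in F}s_i[w]\le CH[u],\qquad A_{G'}[w]\le CH[u].\tag{S5}$$

Since $s_i[u]\ge(1-\delta)s_i[v]-\delta^{-1}s_i[w]$,

$$A_G[u]\ge(1-\delta)A_G[v]+(1-C\delta)H[u]\ge(1-\delta)A_G[v]+cA_{G'}[w].$$

Also $\|u\|^2\le(1+\delta)\|v\|^2+2\delta^{-1}\|w\|^2$.

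Require $v$ and $w$ to be orthogonal to the modes counted by the two respective terms on the right of Eq. (S4). This imposes one linear condition on $u$ per mode. Every nonzero $u$ satisfying these conditions has $A_G[u]>\omega^2\|u\|^2$, and the min–max principle completes the proof. ∎

## Supplementary Note 3. The background and the sound velocities

**Lemma 4.** For every $\nu>0$ there are $M$ and $C$ such that any random moduli $\hat G_i\ge G_i$ satisfy

$$N_{\hat G}(\omega)\le Ce^{2\nu\sigma^2}\omega^3+C\,\Pi(C\omega^2).\tag{S6}$$

Here $\Pi(x)$ is the mean number per cell of connected cages with at most $M$ cells on which $\hat G\le x$.

*Proof.* Put $t=\min(1,K)e^{-\nu\sigma^2}$ and call a cell soft if $\hat G_i<t$. A soft cell has $\phi_i<-\nu\sigma$, so a given set $F$ is entirely soft with probability at most $e^{-\nu^2\sigma^2/2\kappa(F)}$.

Call a soft cluster large if it has more than $M$ cells, and small otherwise. Choose $M$ so that $\kappa(F)\le\nu^2/16$ whenever $|F|>M$. Summing over connected sets of $M+1$ cells containing $i$ gives

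$$\Pr(i\text{ lies in a large cluster})\le Ce^{-8\sigma^2}.\tag{S7}$$

Multiply the moduli of the small clusters by $\delta_0^2$, which can only increase the mode count. Apply Lemma 3 to these clusters with $t_F=t$. The resulting field $G'$ is at least $t$ outside the large clusters and at least $G$ inside them. By Eq. (S7) and the Cauchy–Schwarz inequality,

$$\langle G_i'^{-2}\rangle\le t^{-2}+C\langle G_i^{-4}\rangle^{1/2}e^{-4\sigma^2}\le Ct^{-2}.\tag{S8}$$

Equation (S2) now gives the first term of Eq. (S6).

On $V$, the energies of the $v_F$ add. Their supports have bounded overlap, so $\|\sum v_F\|^2\le C\sum\|v_F\|^2$. By Lemma 2(ii) and (iii), the Rayleigh quotient exceeds $(1+2\delta_0)^2\omega^2$ once we omit every cluster containing a connected cage with $\hat G\le C\omega^2$. Each omitted space has bounded dimension, which gives the second term. ∎

**Sound velocities.** For a symmetric matrix $E$, the effective elastic form is

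$$\mathcal W(E)=\inf_\chi\big\langle G_is_i[u]+Kd_i[u]\big\rangle,\qquad u=E\boldsymbol r+\chi,$$

where $\chi$ is square-integrable and stationary under cell translations.

For a lower bound, take $\hat G=G$ above and put $w=u-\sum v_F$, summed over the small soft clusters. The correction is stationary, so the mean strain of $w$ is $E$. Hence $\langle e_i[w]^{1/2}\rangle\ge c|E|$. The averaged form of Eq. (S5), the Cauchy–Schwarz inequality and Eq. (S8) give

$$\big\langle G_is_i[u]+Kd_i[u]\big\rangle\ge c\big\langle\min(G_i',K)\,e_i[w]\big\rangle\ge\frac{c|E|^2}{\langle1/\min(G_i',K)\rangle}\ge ct|E|^2.$$

For an upper bound, consider clusters of cells with $G_i>e^{\nu\sigma^2}$. By the symmetry $\phi\to-\phi$, they also obey Eq. (S7). Give all atoms of each small cluster the displacement $E\boldsymbol r_*$, where $\boldsymbol r_*$ is its centroid. Give every other atom the displacement $E\boldsymbol r$.

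The small clusters are then unstrained, and $e_i\le C|E|^2$ everywhere. Large clusters contribute at most $C\langle G_i^2\rangle^{1/2}e^{-4\sigma^2}|E|^2\le C|E|^2$ to the shear energy. Therefore

$$ce^{-\nu\sigma^2}|E|^2\le\mathcal W(E)\le Ce^{\nu\sigma^2}|E|^2.$$

Since $\nu$ is arbitrary, all sound velocities and the Debye level are $e^{o(\sigma^2)}$.

## Supplementary Note 4. Reduction to the optimal cores

Define

$$J(\omega)=\sum_{\psi,j}\Pr\big(e^{\sigma Y}\lambda_j\le\omega^2\big).$$

We prove that, for large $\sigma$ and all $\omega>0$,

$$|N(\omega)-J(\omega)|\le C\omega^3e^{(9\kappa/8-c)\sigma^2}.\tag{S9}$$

**Step 1: Structure of a core.** In an optimal cage, shifting weight towards cell $i$ cannot reduce the variance. Thus $\psi_i\ge1$ there, and the cage lies in its core.

Now let $F'\subset F_\psi$ be any cage, with minimising weights $\mu'$ and $Y'=\sum\mu_i'\phi_i$. Then $\langle Y'^2\rangle\le\kappa$ and $\langle YY'\rangle=\kappa\sum\mu_i'\psi_i\ge\kappa$, so $\langle(Y-Y')^2\rangle\le0$. It follows that $Y'=Y$, that $\mu'$ is supported where $\psi_i=1$, and that $\sum\mu_i'\xi_i=0$. Lemma 2(iii) therefore gives

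$$ce^{\sigma b}\le\min_j\lambda_j\le Ce^{\sigma b},\qquad b=\min_{{\rm cages}\ F'\subset F_\psi}\ \max_{i\in F',\,\psi_i=1}\xi_i\ \ge0.\tag{S10}$$

**Step 2: Traps.** Put $h=3\kappa\sigma/2$ and $\omega_0^2=e^{-\sigma h}$. Say that $\psi$ is a *trap* if

$$|\phi_i+h\psi_i|\le\eta\sigma\quad\text{for all cells within distance }D\text{ of }F_\psi.$$

Fix $D$ so that this neighbourhood contains $\partial F_\psi$ and every core whose bounding box meets that of $F_\psi$. Traps whose neighbourhood reaches the outermost layer of the box are ignored.

Distinct profiles differ somewhere on $F_\psi\cup F_{\psi'}$, since otherwise $Y-Y'$ would be orthogonal to itself. Up to translation, only finitely many pairs of cores have intersecting bounding boxes. For small fixed $\eta$, distinct traps therefore have disjoint bounding boxes.

Profiles decay at infinity, so there is $\theta\in(0,1]$ such that every $\psi_i$ either equals 1 or differs from 1 by at least $\theta$. Take also $\eta\le3\kappa\theta/8$. A trap then satisfies

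$$G_i\le\omega_0^2e^{\eta\sigma^2}\ \text{ on }F_\psi,\qquad G_i\ge\omega_0^2e^{3\eta\sigma^2}\ \text{ on }\partial F_\psi,\qquad G_i\le\omega_0^2e^{-3\eta\sigma^2}\ \text{ if }\psi_i>1.\tag{S11}$$

**Step 3: Other soft cages are rarer.** There are $\alpha\in(0,\eta)$ and $c_1>0$ such that

$$\Pr\big(Y\le-h+\alpha\sigma,\ \psi\text{ is not a trap}\big)\le Ce^{-(9\kappa/8+c_1)\sigma^2}.\tag{S12}$$

To see this, put $\eta'=\eta/(2\max|\psi|)$ and take $\alpha<\eta'$. On this event, either $Y<-h-\eta'\sigma$, or $|\xi_i|>\eta\sigma/2$ at one of finitely many cells. Since $h^2/2\kappa=9\kappa\sigma^2/8$, the first case obeys the bound. By independence, the second has probability at most

$$C\exp\big[-(9\kappa/8-3\alpha/2+\eta^2/8)\sigma^2\big],$$

which suffices for small $\alpha$.

For a non-optimal connected cage, $\Pr(\max_F\phi\le-h+\alpha\sigma)\le e^{-(h-\alpha\sigma)^2/2\kappa'}$. After reducing $\alpha$ and $c_1$, this obeys the same bound.

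**Step 4: Frequencies near the peak.** Fix positive $\beta$ and $\nu$ smaller than $\min(\alpha,c_1,\kappa)/10$. Put $\delta=e^{-\beta\sigma^2}$ and suppose that $|\ln(\omega^2/\omega_0^2)|\le\beta\sigma^2$. By Eq. (S11), Lemma 3 applies to the cores of the traps with $t_F=\omega_0^2e^{3\eta\sigma^2}$.

We bound the last term of Eq. (S4) by Lemma 4 with $\hat G=G'$. Its threshold satisfies $C\omega^2/\delta\le\omega_0^2e^{\alpha\sigma^2}<t_F$. A contributing cage is therefore either non-optimal, or optimal with a profile that is not a trap. Step 3 gives

$$N_{G'}(C\delta^{-1/2}\omega)\le C\delta^{-3/2}e^{2\nu\sigma^2}\omega^3+Ce^{-(9\kappa/8+c_1)\sigma^2}=:r(\omega).$$

Since $\omega^{-3}\le e^{(9\kappa/4+3\beta/2)\sigma^2}$, the remainder $r$ is bounded by the right side of Eq. (S9).

Modes of different traps have disjoint supports, so $N_V$ is a sum over traps. Setting $G_i=0$ where $\psi_i>1$ turns the squared frequencies of a core into $e^{\sigma Y}\lambda_j$. By Eq. (S11), this lowers them by at most $C\omega_0^2e^{-3\eta\sigma^2}\le\delta\omega^2$. Because $\lambda_j\ge c$, Eq. (S12) shows that dropping the trap condition changes the mean count by at most $Cr$. Thus

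$$J\big((1-\delta)\omega\big)-Cr\le N(\omega)\le J\big((1+2\delta)\omega\big)+Cr.$$

The identity (S13) below gives $J'(\omega)\le C\omega^2e^{9\kappa\sigma^2/8}$. This proves Eq. (S9) in the stated window.

**Step 5: All other frequencies.** Apply Lemma 4 with $\hat G=G$ to $N$, and use $\lambda_j\ge c$ for $J$. When $C\omega^2\le1$, both $N/\omega^3$ and $J/\omega^3$ are at most

$$Ce^{2\nu\sigma^2}+\frac C{\omega^3}\exp\left[-\frac{\ln^2(C\omega^2)}{2\kappa\sigma^2}\right]\le Ce^{2\nu\sigma^2}+C\exp\left[\frac{9\kappa\sigma^2}8-\frac{\ln^2(C\omega^2/\omega_0^2)}{2\kappa\sigma^2}\right].$$

Outside the window, this is at most $Ce^{(9\kappa/8-c)\sigma^2}$. When $C\omega^2>1$, both ratios are bounded, because each cell has finitely many degrees of freedom. This completes the proof of Eq. (S9).

## Supplementary Note 5. Shape and position of the peak

The variable $\sigma Y$ is Gaussian with variance $\sigma_{\rm c}^2$ and is independent of the $\lambda_j$. Differentiating $J$ and completing the square gives

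$$\frac{J'(\omega)}{\omega^2}=\sqrt{\frac2\pi}\,\frac{e^{9\sigma_{\rm c}^2/8}}{\sigma_{\rm c}}\left\langle\sum_{\psi,j}\lambda_j^{-3/2}\exp\left[-\frac{\ln^2\big(\omega^2/\lambda_j\omega_0^2\big)}{2\sigma_{\rm c}^2}\right]\right\rangle.\tag{S13}$$

We first control the weights in this mixture. For each profile, let $Q(y)=\Pr(b\le y)$. The function $b$ is positively homogeneous in a centred Gaussian vector of dimension at most $m=\max|F_\psi|$. The density of that vector on its supporting subspace decreases along rays. Rescaling therefore gives $Q(qy)\le q^mQ(y)$ for $q\ge1$. By Eq. (S10),

$$\Big\langle\sum_j\lambda_j^{-3/2}\Big\rangle\ge cQ(1/\sigma)\ge c\sigma^{-m},\qquad \Big\langle\sum_j\lambda_j^{-1}\Big\rangle\le C\sum_{q=1}^\infty e^{-q}Q(q/\sigma)\le CQ(1/\sigma).$$

Hence $c\sigma^{-m}\le Z\le C$. Under the probability weights $\lambda_j^{-3/2}/Z$, the mean of $\lambda^{1/2}$ is bounded and $\lambda\ge c$. Every moment of $\ln\lambda$ is thus bounded uniformly in $\sigma$, and $c\le\bar\lambda\le C$.

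Put $x=\ln(\omega^2/\bar\lambda\omega_0^2)/\sigma_{\rm c}$. Equation (4), applied to $J$, averages Eq. (S13) at $\omega e^y$ over $|y|\le\Delta$ with weight $e^{3y}/2\Delta$. This weight has total mass $1+O(\Delta^2)$ and mean $O(\Delta^2)$. By Eq. (S9), $g/\omega^2$ therefore equals the prefactor in Eq. (8), times an $\omega$-independent factor $1+O(\sigma^{-2})$, times

$$f(x)+O(e^{-c\sigma^2}),\qquad f(x)=\mathbb E\,e^{-(x-\zeta)^2/2}.$$

Here $\zeta=[\ln(\lambda/\bar\lambda)-2y]/\sigma_{\rm c}$, and $\mathbb E$ averages over both sets of normalised weights. In particular, $\mathbb E\zeta=O(\sigma^{-3})$ and $\mathbb E|\zeta|^l=O(\sigma^{-l})$.

Taylor's theorem shows that $f$ and its first two derivatives differ uniformly by $O(\sigma^{-2})$ from $e^{-x^2/2}$ and its derivatives. So the maximum lies in a neighbourhood of zero where $f''\le-1/2$. Moreover, $f'(0)=\mathbb E\,\zeta e^{-\zeta^2/2}=O(\sigma^{-3})$. Every maximiser of $g/\omega^2$ thus has $x=O(\sigma^{-3})$. This proves Eqs. (8) and (9).

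## Supplementary Note 6. The two applications

**Cell with $n=3$.** Only the eight inner atoms move. At each, let $q_1,q_2,q_3$ be the displacement components, signed away from the cell centre. Preserving the volume of a corner cube requires $q_1+q_2+q_3=0$. An edge cube then requires the values of $q_l$ at the two ends of an inner edge along axis $l$ to sum to zero. The conditions for the face cubes and the central cube follow from these.

The allowed motions are thus the divergence-free flows on the edges of a cube, a space of dimension $12-8+1=5$. The same displacements show that cages exist for every $n$.

Use the atomic spacing as the unit of length. Let $P$ and $O$ be the piecewise linear functions on $[0,3]$ with nodal values $(0,1,1,0)$ and $(0,-1,1,0)$. Then

$$\int P^2=\tfrac53,\quad\int P'^2=2,\quad\int O^2=1,\quad\int O'^2=6,\quad\int P'O=-1.$$

The field $u=f(z)\big(-P(x)O(y),\,O(x)P(y),\,0\big)$ is a rotation for $f=P$ and a twist for $f=O$. Their images under the cubic group span inequivalent irreducible representations of dimensions 3 and 2, so they are normal modes in this space. Each has $\|u\|^2=16$ and

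$$s[u]=\int|\nabla u|^2+\tfrac13\int(\nabla\cdot u)^2=\tfrac{74}3\int f^2+\tfrac{10}3\int f'^2.$$

This equals $430/9$ for the rotation and $134/3$ for the twist. Multiplying by $3^2/16$ gives Table 1.

**Proof of Eq. (13).** For isotropic $p$, the covariance at distance $r$ is the average of $\sin(kr)/kr$. It therefore lies between $1-M_2r^2/6$ and $1-M_2r^2/6+M_4r^4/120$.

Let $R_F$ be the radius of the smallest ball containing the cell centres of $F$. Then

$$\max_\mu\sum_{i,j}\mu_i\mu_j|\boldsymbol r_i-\boldsymbol r_j|^2=2R_F^2.$$

Indeed, the sum is twice a variance, which is at most $R_F^2$. Equality is attained because the centre of the ball is a convex combination of points of $F$ on its surface. A cage with $R_F=R$ now gives the lower bound in Eq. (13).

Conversely, build any connected cage by adding one touching cell at a time. Each addition increases the enclosing radius by at most $\sqrt3a$. Some subset $F'$ therefore has $R\le R_{F'}\le R+\sqrt3a$, and

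$$\kappa(F)\le\kappa(F')\le1-\tfrac13M_2R^2+\tfrac1{120}M_4\big(2R+2\sqrt3a\big)^4.$$

This is the upper bound.

## References

1. W. Schirmacher, *Europhys. Lett.* **73**, 892 (2006).
2. S. Köhler, G. Ruocco and W. Schirmacher, *Phys. Rev. B* **88**, 064203 (2013).
3. Z. Pan et al., *Phys. Rev. B* **104**, 134106 (2021).
4. V. Gurarie and A. Altland, Phonons in random elastic media and the boson peak, arXiv:cond-mat/0411389.
5. I. Festi et al., Effect of glass stability on the low frequency vibrations of vapor deposited glasses, arXiv:2602.22071.
6. X. Li et al., Boson peak and medium-range elastic heterogeneity in calcium silicate hydrate probed by terahertz spectroscopy and low-temperature calorimetry, arXiv:2607.14764.
7. D. Kyotani et al., Relationship between the boson peak and first sharp diffraction peak in glasses, arXiv:2501.05782.
8. V. V. Zhikov, *Sb. Math.* **191**, 973 (2000).
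9. S. Cooper, Homogenisation and spectral convergence of a periodic elastic composite with weakly compressible inclusions, arXiv:1304.7043.
10. M. Cherdantsev, K. Cherednichenko and I. Velčić, Stochastic homogenisation of high-contrast media, arXiv:1712.00333.
11. F. Flegel, Localization of the principal Dirichlet eigenvector in the heavy-tailed random conductance model, *Electron. J. Probab.* **23** (2018).
12. R. J. Adler, E. Moldavskaya and G. Samorodnitsky, *Ann. Probab.* **42**, 1020 (2014).
13. V. K. Malinovsky, V. N. Novikov and A. P. Sokolov, *Phys. Lett. A* **153**, 63 (1991).
14. H. Epstein, *Commun. Math. Phys.* **31**, 317 (1973); F. Hiai, *Linear Algebra Appl.* **439**, 1568 (2013).
15. P. G. Ciarlet and P. Ciarlet Jr., *Math. Models Methods Appl. Sci.* **15**, 259 (2005).
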